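\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tf}{\tilde{f}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Alexander polynomials and excess dimension]{Excess dimension for deformations of hypersurfaces with non-constant Alexander polynomial}
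\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\Ps^n$ be an irreducible hypersurface of degree $d\geq 3$ with arbitrary isolated singularities, whose Alexander polynomial vanishes at a primitive $k$-th root of unity. We prove that every component of the equianalytic deformation space of $X$ has dimension larger than expected, unless $(n,d,k)$ is one of twelve triples, each of which is a true exception. Kloosterman had proved this for the tangent space, assuming that the singularities are semi-weighted homogeneous.

We also bound the excess dimension from below. Among irreducible plane curves of degree $6m$ with non-constant Alexander polynomial, B.~Segre's curves with $6m^2$ cusps have the least excess. Using the recent proof of the Eisenbud--Green--Harris conjecture we find the least excess for all $n\geq 3$ and $d\geq 3$. For equisingular deformations the analogous statements hold for simple singularities, but fail in general for every $n$.
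\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}
Consider a complex hypersurface $X\subset \Ps^n$ of degree $d$ with isolated singularities, total Tjurina number $\tau$ and Alexander polynomial $\Delta_X$. Its equianalytic deformation space $\Sigma_X$ is a germ cut out by $\tau$ equations in the space of hypersurfaces of degree $d$, so its expected dimension is $\binom{n+d}{n}-1-\tau$. We define the \emph{excess} $\exc(X)\geq 0$ as the smallest dimension of an irreducible component of $\Sigma_X$ minus the expected dimension. The germ $\Sigma_X$ is \emph{$T$-smooth} if it is smooth and $\exc(X)=0$.

The classical examples with positive excess are B.~Segre's curves $g^3+h^2=0$ of degree $6m$ with $6m^2$ cusps, which generalize Zariski's sextic \cite[Section VIII.5]{ZarAlgSur}. Their Alexander polynomial is non-constant and their excess is $\binom{m-1}{2}$. Kloosterman \cite[Theorem 1.1]{Klo} showed that these two properties are related. Write $\zeta_k=\exp(2\pi i/k)$. He proved that if $X$ is irreducible of degree $d\geq 3$, its singularities are semi-weighted homogeneous and $\Delta_X(\zeta_k)=0$, then $\Sigma_X$ is not $T$-smooth, unless $(n,d,k)$ belongs to
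\begin{align*}
\cE=\{&(2,6,6),\ (2,12,6),\ (3,3,1),\ (4,3,1),\ (6,3,1),\ (4,4,1),\\
&(3,3,3),\ (4,3,3),\ (5,3,3),\ (3,4,2),\ (3,6,2),\ (3,4,4)\}.
\end{align*}

As he points out, this is a statement about the tangent space only. It allows $\Sigma_X$ to be singular or non-reduced of the expected dimension, and deformation spaces which are singular of the expected dimension do exist \cite{KloSur}. Our first result shows that the dimension itself is too large, and it needs no hypothesis on the type of the singularities.

\begin{theorem}\label{thmA}
Let $n\geq 2$ and $d\geq 3$. Let $X\subset\Ps^n$ be an irreducible hypersurface of degree $d$ with isolated singularities and $\Delta_X(\zeta_k)=0$. If $(n,d,k)\notin\cE$, then every irreducible component of $\Sigma_X$ has dimension larger than expected.

For each triple in $\cE$ there is such a hypersurface for which $\Sigma_X$ is $T$-smooth.
\end{theorem}

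One then wants to know how small the excess can be. Let $k$ be a divisor of $d$, and let $\alpha=\alpha(n,k)$ be the largest rational number in $[\frac n2,\frac{n+1}{2}]$ whose denominator in lowest terms is $k$. This is the number called $\alpha(n,d,k)$ in \cite{Klo}. Put
\[ \sigma=\alpha d-n=q(d-2)+c \quad (0\leq c<d-2),\qquad M_\sigma=(y_1\cdots y_q)^{d-2}y_{q+1}^c.\]
For a monomial $M$ let $D(M)$ be the number of monomials of degree at most $\deg(M)-d-1$ which divide $M$. We set $\epsilon(n,d,k)=D(M_\sigma)$.

\begin{theorem}\label{thmB}
Let $n\geq 2$, $d\geq 3$ and $k\mid d$. Every hypersurface $X\subset\Ps^n$ of degree $d$ with isolated singularities and $\Delta_X(\zeta_k)=0$ satisfies
\[ \exc(X)\geq \epsilon(n,d,k).\]
Equality is attained, with $\Sigma_X$ smooth, in each of the following cases:
\begin{enumerate}
\item $n\geq 4$ is even and $k=1$;
\item $n$ is odd and $k\geq 2$;
\item $n=2$ and $k\geq 3$. If $k\equiv 2\bmod 4$, the curve can be taken irreducible.
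\end{enumerate}
\end{theorem}

We do not determine the optimal bound for the remaining pairs $(n,k)$. The cases above are enough for the following.

\begin{corollary}\label{corMin}
Among irreducible hypersurfaces of degree $d\geq3$ in $\Ps^n$ with isolated singularities and non-constant Alexander polynomial, the least excess is
\begin{enumerate}
\item $\binom{m-1}{2}$, if $n=2$ and $d=6m$;
\item $(d-1)^l-\binom{d+l}{l}+l(l+1)$, if $n=2l\geq 4$;
\item $\epsilon(n,d,k_0)$, if $n$ is odd and $k_0$ is the smallest prime dividing $d$.
\end{enumerate}
\end{corollary}

For surfaces this minimum is $\binom{d-d/k_0-2}{2}$ and for threefolds it is $\binom{d-3}{2}$. In the range $\sigma>2d-4$ the bound of Theorem~\ref{thmB} uses the Eisenbud--Green--Harris conjecture, which is proved in the preprint \cite{OAI}. Theorem~\ref{thmA}, and Corollary~\ref{corMin} for $n\leq 4$, do not depend on that preprint.

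In \cite{Klo} the failure of $T$-smoothness is regarded as evidence that the \emph{equisingular} deformation space has dimension larger than expected. For simple singularities the two deformation spaces coincide, and our theorems confirm this. In general it is false, even for semi-weighted homogeneous singularities: we give counterexamples of arbitrarily large degree for every $n\geq2$.

The proof has two steps. In Section~\ref{secPer} we turn a zero of $\Delta_X$ into a collection of cycles, one near each singular point, whose sum is a boundary in the complement of the hypersurface. The setting is that of Dimca \cite{DimBet,Dim}, and the use of the number $\alpha$ is taken from \cite{Klo}. For the relation between the Milnor fiber and the Jacobian ideal in the case of arbitrary isolated singularities see also \cite{DS}. We compare the Hodge and pole order filtrations only along the smooth locus, which is why the type of the singularities plays no role.

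The sum of the cycles is still a boundary when $X$ is moved a little. In Section~\ref{secExc} we show that the resulting identities between periods make some of the $\tau$ equations of $\Sigma_X$ redundant. This is the main new step; it is similar in spirit to Bloch's semiregularity theorem \cite{Bloch}. We count the redundant equations by means of a Hilbert function. Section~\ref{secExa} contains the examples.

\section{Calculation of local periods}\label{secPer}

\begin{notation}
Let $n\geq2$, $d\geq 3$ and $R=\C[x_0,\dots,x_n]$. Let $f\in R_d$ define a hypersurface $X$ with finite singular locus $S$. We choose coordinates such that $x_0$ vanishes at no point of $S$, and we regard forms as polynomials in $z_i=x_i/x_0$. For $p\in S$ let $\cO_p$ be the ring of holomorphic germs on $(\C^n,p)$, and put
\[ \cT_p=\cO_p/(f,\partial f/\partial z_1,\dots,\partial f/\partial z_n),\qquad \cT=\bigoplus_{p\in S}\cT_p,\qquad \tau=\dim\cT.\]
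Homology and cohomology have complex coefficients. The \emph{Alexander polynomial} $\Delta_X\in\Z[t]$ is the characteristic polynomial of $x\mapsto\zeta_dx$ acting on $H^{n-1}(F_f)$, where $F_f=\{f=-1\}\subset\C^{n+1}$.
\end{notation}

\begin{assumption}\label{ass}
In this section $\Delta_X(\zeta_k)=0$ and $(n,k)\neq(2,1)$. In particular $k\mid d$ and $\alpha>1$.
\end{assumption}

As in \cite[Remark 6.2.23]{Dim}, the eigenvalue $1$ is studied on $X$ and the other eigenvalues on a cyclic cover. The following notation treats both cases at once.

\begin{notation}
If $k=1$ put $r=n-1$ and $\tf=f$. If $k>1$ put $r=n$ and $\tf=f+y^d$. Let $Y=V(\tf)\subset\Ps^{r+1}$. This hypersurface has dimension $r\geq 2$, and its singular locus is $S$ (placed in $y=0$ if $k>1$). Let $Y^*=Y\setminus S$ and $\dd z=\dd z_1\wedge\dots\wedge \dd z_n$.

If $k=1$, the index $j$ takes only the value $0$. We put $\nu_0=\dd z$ and let $P_0$ be the kernel of the Gysin map $H^{r-1}(Y^*)\to H^{r+1}(\Ps^{r+1}\setminus S)$. It is a mixed Hodge substructure.

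If $k>1$, the index $j$ takes the values $1,\dots,d-1$. Let $T$ be the automorphism $y\mapsto\zeta_dy$. We put $\nu_j=y^{j-1}\dd y\wedge \dd z$ and let $P_j$ be the $\zeta_d^{-j}$-eigenspace of $T^*$ on $H^{r-1}(Y^*)$.
\end{notation}

In both cases a count of degrees shows that for $g\in\C[z]$ and $s\geq1$
\begin{equation}\label{eqReg}
\frac{g\,\nu_j}{\tf^s}\mbox{ is regular on }\Ps^{r+1}\setminus Y\quad\mbox{if }\deg g\leq sd-j-n-1.
\end{equation}

\begin{lemma}\label{lemEta}
There are an index $j$, an integer $a$ with $a+1-\frac jd\geq\alpha$, and a nonzero class $\eta\in P_j\cap F^aH^{r-1}(Y^*)$, where $F^\bullet$ is the Hodge filtration.
\end{lemma}
\begin{proof}
Let $j$ be the index for which $\alpha+\frac jd$ is an integer. Then $\zeta_d^j$ has order $k$. We first check that $P_j\neq0$.

If $k=1$, then $H^{n-1}(\Ps^n\setminus X)$ is the invariant part of $H^{n-1}(F_f)$, so it is nonzero. We have $H^i(\Ps^n\setminus S)=H^i(\Ps^n)$ for $i\leq 2n-2$, and the hyperplane class vanishes on $\Ps^n\setminus X$. The Gysin sequence therefore identifies $H^{n-1}(\Ps^n\setminus X)$ with $P_0$.

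If $k>1$, then $F_f$ is the complement in $Y^*$ of the smooth divisor $y=0$, and $T$ acts on $F_f$ as $x\mapsto\zeta_d^{-1}x$. Since $T$ fixes this divisor pointwise, the Gysin sequence identifies $P_j$ with the $\zeta_d^j$-eigenspace of the monodromy on $H^{n-1}(F_f)$. This is nonzero, because $\Delta_X\in\Z[t]$ vanishes at all primitive $k$-th roots of unity.

The complex conjugate of $P_j$ is $P_{j'}$, where $j'=0$ if $k=1$ and $j'=d-j$ otherwise. As $Y^*$ is smooth, the weights of $H^{r-1}(Y^*)$ are at least $r-1$ \cite[Section 3.2]{Del}. So there are $a,a'$ with $a+a'\geq r-1$ and $\Gr_F^a\Gr^W_{a+a'}P_j\neq0$. By conjugation $\Gr_F^{a'}\Gr^W_{a+a'}P_{j'}\neq 0$. The numbers $\beta=a+1-\frac jd$ and $\beta'=a'+1-\frac{j'}{d}$ satisfy $\beta+\beta'\geq n$. If $\beta\geq\alpha$ we use $(j,a)$. Otherwise $\beta\leq\alpha-1$, since $\beta-\alpha\in\Z$. Then $\beta'\geq n+1-\alpha\geq\alpha$, and we use $(j',a')$.
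\end{proof}

We fix such $j,a,\eta$ and write $\nu=\nu_j$. For $p\in S$ let $V_p\subset\C^{r+1}$ be a small open ball around $p$, and let $K_p$ be the intersection of $Y$ with a smaller sphere around $p$. The link $K_p$ is a compact oriented manifold of dimension $2r-1$ and a deformation retract of $Y^*\cap V_p$. Since $V_p\setminus\{p\}$ has the homotopy type of $S^{2r+1}$ and $r\geq2$, the residue map
\[ \Res: H^{r+1}(V_p\setminus Y)\to H^r(Y^*\cap V_p)=H^r(K_p)\]
is an isomorphism.

\begin{definition}
Let $\Gamma_p\in H_{r+1}(V_p\setminus Y)$ be the class such that
\[ \int_{\Gamma_p}\omega=\int_{K_p}\eta\wedge\Res\omega\qquad\mbox{for all }\omega\in H^{r+1}(V_p\setminus Y).\]
Shrinking $V_p$ does not change these groups, so $\Gamma_p$ is represented by cycles arbitrarily close to $p$. For $s\geq1$ we can therefore define
\[ \lambda_{p,s}:\cO_p\to\C,\qquad \lambda_{p,s}(h)=\int_{\Gamma_p}\frac{h\,\nu}{\tf^s}.\]
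\end{definition}

\begin{lemma}\label{lemSum}
The class $\sum_{p\in S}\Gamma_p$ is zero in $H_{r+1}(\Ps^{r+1}\setminus Y)$.
\end{lemma}
\begin{proof}
For $\omega\in H^{r+1}(\Ps^{r+1}\setminus Y)$ the class $\eta\wedge\Res\omega$ is defined on all of $Y^*$. The union of the links bounds a compact submanifold of $Y^*$, so $\sum_p\int_{\Gamma_p}\omega=0$ by Stokes' theorem.
\end{proof}

\begin{lemma}\label{lemNonzero}
Some $\lambda_{p,s}$ is nonzero.
\end{lemma}
\begin{proof}
Suppose that $\eta$ restricts to zero on every link. By the Mayer--Vietoris sequence $\eta$ extends to $Y$, and by the Lefschetz hyperplane theorem \cite[Theorem 5.2.6]{Dim} it comes from a class $\xi\in H^{r-1}(\Ps^{r+1})$. If $k>1$, then $\eta$ is $T$-invariant, which is impossible. If $k=1$, the Gysin image of $\eta$ is $\xi\cup[Y]$. This image is zero, so $\xi=0$, which is again impossible. By Poincar\'e duality on the links we conclude that $\Gamma_p\neq0$ for some $p$.

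By Grothendieck's comparison theorem \cite[Theorem 2]{Gro}, the group $H^{r+1}(V_p\setminus Y)$ is spanned by germs of meromorphic $(r+1)$-forms with poles along $Y$. One of them has a nonzero integral over $\Gamma_p$. For $k=1$ this is the assertion.

Let $k>1$. From $T^*\eta=\zeta_d^{-j}\eta$ we get $\int_{\Gamma_p}T^*\omega=\zeta_d^j\int_{\Gamma_p}\omega$. So we may assume that our form is an eigenvector with eigenvalue $\zeta_d^j$. It is then equal to $H(z,y^d)\nu/\tf^s$ with $H$ holomorphic. Substitute $y^d=\tf-f$ and expand in powers of $\tf$. The form becomes $\sum_{i=1}^s h_i(z)\nu/\tf^i$ plus a holomorphic form. The latter is exact, so $\lambda_{p,i}(h_i)\neq0$ for some $i$.
\end{proof}

\begin{lemma}\label{lemVanish}
We have $\lambda_{p,s}=0$ for all $p\in S$ and $1\leq s\leq a$.
\end{lemma}
\begin{proof}
Let $\omega=h\nu/\tf^s$, and shrink $V_p$ so that $h$ is defined on it. In the manifold $V_p\setminus\{p\}$ the divisor $Y$ is smooth. There the inclusion of the logarithmic de Rham complex in the meromorphic one is a filtered quasi-isomorphism, from the Hodge filtration to the pole order filtration \cite[Section 3.1]{Del}. In particular, for $e=r+2-s$ the complex $\Omega^{\geq e}(\log Y)$ is quasi-isomorphic to
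\[ \Omega^e(Y)\to\Omega^{e+1}(2Y)\to\dots\to\Omega^{r+1}(sY).\]
So the class of $\omega$ comes from the hypercohomology of $\Omega^{\geq e}(\log Y)$, and $\Res\omega$ comes from $\mathbb{H}^r(Y^*\cap V_p,\Omega^{\geq r+1-s})$.

By the definition of the Hodge filtration through a logarithmic complex on a compactification of $Y^*$, the restriction of $\eta$ comes from $\mathbb{H}^{r-1}(Y^*\cap V_p,\Omega^{\geq a})$. Hence $\eta\wedge\Res\omega$ comes from the hypercohomology of $\Omega^{\geq a+r+1-s}$ on $Y^*\cap V_p$. This complex is zero, because $a+r+1-s>r=\dim Y$.
\end{proof}

\begin{proposition}\label{prpLambda}
Let $s$ be the smallest integer for which some $\lambda_{p,s}$ is nonzero. Then $sd-j\geq\alpha d$ and $s\geq 2$. The sum of the $\lambda_{p,s}$ induces a nonzero linear form $\lambda:\cT\to\C$, which vanishes on all polynomials of degree at most $\sigma-1$.
\end{proposition}
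\begin{proof}
The integer $s$ exists by Lemma~\ref{lemNonzero}, and $s\geq a+1$ by Lemma~\ref{lemVanish}. Hence $s-\frac jd\geq\alpha>1$.

For $h\in\cO_p$ the form
\[ \frac{\partial h}{\partial z_i}\frac{\nu}{\tf^{s-1}}-(s-1)\,h\frac{\partial f}{\partial z_i}\frac{\nu}{\tf^s}\]
is exact. Since $\lambda_{p,s-1}=0$, we obtain $\lambda_{p,s}(h\,\partial f/\partial z_i)=0$. If $k=1$, then also $\lambda_{p,s}(hf)=\lambda_{p,s-1}(h)=0$. If $k>1$, then $\lambda_{p,s}(hf)=0$ follows in the same way from
\[ \dd\left(\frac{hy^j\,\dd z}{\tf^{s-1}}\right)=\bigl(j-(s-1)d\bigr)\frac{h\nu}{\tf^{s-1}}+(s-1)d\,\frac{hf\nu}{\tf^s}.\]
Thus $\lambda$ is well defined and nonzero. Finally $\sigma-1\leq sd-j-n-1$, so the last assertion follows from (\ref{eqReg}) and Lemma~\ref{lemSum}.
\end{proof}

\section{Calculation of the excess}\label{secExc}
We first recall the equations of $\Sigma_X$. Choose a complement $E$ of $\C f$ in $R_d$ and put $f_t=f+t$ for $t\in E$. Then $t\mapsto V(f_t)$ is a chart of the space of hypersurfaces of degree $d$. Choose $\theta_1,\dots,\theta_\tau\in\bigoplus_p\cO_p$ by lifting a basis of each $\cT_p$.

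The deformation $f+\sum b_i\theta_i$ is semiuniversal for the singularities of $X$, see \cite[Section II.1]{GLSintro}. Hence there is a holomorphic germ $\phi:(E,0)\to(\C^\tau,0)$, and for each $p\in S$ there are holomorphic germs $\Phi_p(z,t)$ and $u_p(z,t)$ at $(p,0)$, with $\Phi_p(z,0)=z$ and $u_p(z,0)=1$, such that
\begin{equation}\label{eqVersal}
f_t(\Phi_p(z,t))=u_p(z,t)\Bigl(f(z)+\sum_{i=1}^\tau\phi_i(t)\theta_i(z)\Bigr).
\end{equation}

\begin{definition}
The \emph{equianalytic deformation space} $\Sigma_X$ is the germ $\phi^{-1}(0)$, with ideal $(\phi_1,\dots,\phi_\tau)$. We write $\delta(X)$ for the dimension of the cokernel of the natural map $R_d\to\cT$.
\end{definition}

The differential of $\phi$ at $0$ is the natural map $E\to\cT$. So the dimension of the tangent space of $\Sigma_X$ exceeds the expected dimension by $\delta(X)$. It follows that
\begin{equation}\label{eqDelta}
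0\leq\exc(X)\leq\delta(X),
\end{equation}
that $\Sigma_X$ is smooth if and only if $\exc(X)=\delta(X)$, and that it is $T$-smooth if and only if $\delta(X)=0$.

\begin{proposition}\label{prpRel}
Suppose that Assumption~\ref{ass} holds, and let $\lambda$ be as in Proposition~\ref{prpLambda}. For every $g\in\C[z]$ of degree at most $\sigma-d-1$ there are holomorphic germs $c_1,\dots,c_\tau$ on $(E,0)$ such that
\[ \sum_{i=1}^\tau c_i\phi_i=0\qquad\mbox{and}\qquad c_i(0)=\lambda(g\theta_i).\]
\end{proposition}
\begin{proof}
Let $s$ be as in Proposition~\ref{prpLambda}. Define $\tf_t$ and $Y_t$ by replacing $f$ with $f_t$ in the definitions of $\tf$ and $Y$. Represent each $\Gamma_p$ by a cycle so close to $p$ that the germs in (\ref{eqVersal}) are defined near it for small $t$.

By Lemma~\ref{lemSum} the cycle $\sum\Gamma_p$ is the boundary of a chain in $\Ps^{r+1}\setminus Y$. The support of this chain is compact, so it is disjoint from $Y_t$ for all small $t\in E$. Since $\deg g\leq(s-1)d-j-n-1$, the form $g\nu/\tf_t^{s-1}$ is regular outside $Y_t$, as in (\ref{eqReg}). Being of top degree, it is closed. Therefore
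\begin{equation}\label{eqPeriod}
\sum_{p\in S}\int_{\Gamma_p}\frac{g\,\nu}{\tf_t^{s-1}}=0\qquad\mbox{for all small }t\in E.
\end{equation}

Near $p$ we use the change of coordinates $\Psi_{p,t}$ given by $z\mapsto\Phi_p(z,t)$ if $k=1$, and by $(z,y)\mapsto(\Phi_p(z,t),u_p(z,t)^{1/d}y)$ if $k>1$. Here the root is the one equal to $1$ at $t=0$. By (\ref{eqVersal}) we have $\tf_t\circ\Psi_{p,t}=u_p\cdot(\tf+\sum\phi_i(t)\theta_i)$. Hence
\[ \Psi_{p,t}^*\left(\frac{g\,\nu}{\tf_t^{s-1}}\right)=\frac{h_p(z,t)\,\nu}{(\tf+\sum\phi_i(t)\theta_i)^{s-1}},\quad\mbox{where } h_p=g(\Phi_p)\det\Bigl(\frac{\partial\Phi_p}{\partial z}\Bigr)u_p^{\frac jd-s+1}.\]
The function $h_p$ does not involve $y$, and $h_p(z,0)=g(z)$. The map $\Psi_{p,0}$ is the identity, and a fixed compact neighborhood of the cycle $\Gamma_p$ misses $Y_t$ for small $t$. So for small $t$ the cycles $\Psi_{p,t}(\Gamma_p)$ and $\Gamma_p$ are homotopic outside $Y_t$.

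Now let $t\in E$ and $b\in\C^\tau$ vary independently, and consider the holomorphic germ
\[ G(t,b)=\sum_{p\in S}\int_{\Gamma_p}\frac{h_p(z,t)\,\nu}{(\tf+\sum b_i\theta_i)^{s-1}}.\]
Equation (\ref{eqPeriod}) says that $G(t,\phi(t))=0$. On the other hand, the minimality of $s$ gives
\[ G(t,0)=\sum_{p\in S}\lambda_{p,s-1}(h_p(\,\cdot\,,t))=0\]
for all small $t$. Hence $G=\sum b_iG_i(t,b)$ with $G_i$ holomorphic. Differentiating under the integral sign we find
\[ G_i(0,0)=\frac{\partial G}{\partial b_i}(0,0)=(1-s)\,\lambda(g\theta_i).\]
As $s\geq2$, we can take $c_i(t)=G_i(t,\phi(t))/(1-s)$.
\end{proof}

For a graded algebra $A$ we write $h_A(i)=\dim A_i$.

\begin{proposition}\label{prpAlg}
Suppose that Assumption~\ref{ass} holds. There is a graded algebra $A=\C[x_1,\dots,x_n]/I$ such that $I_{d-1}$ is base point free, $A_\sigma\neq0$, and
\[ \exc(X)\geq\sum_{i\leq\sigma-d-1}h_A(i).\]
\end{proposition}
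\begin{proof}
Let $\mathfrak a\subset\cT$ be the ideal of all $h$ with $\lambda(h\cT)=0$. Then $Z=\Spec(\cT/\mathfrak a)$ is a finite subscheme of $\Ps^n$ which does not meet $x_0=0$. Let $I_Z\subset R$ be its ideal and put $A=R/(I_Z,x_0)$. By the Euler relation $I_Z$ contains all $n+1$ partial derivatives of $f$. These have no common zero on $x_0=0$, so $I_{d-1}$ is base point free.

Since $x_0$ is not a zero divisor modulo $I_Z$, the polynomials of degree at most $e$ span a subspace of $\cT/\mathfrak a$ of dimension $\sum_{i\leq e}h_A(i)$. For large $e$ this subspace is everything. For $e=\sigma-1$ it lies in the kernel of $\lambda$. Hence $A_i\neq0$ for some $i\geq\sigma$, and so $A_\sigma\neq0$.

Let $w=\sum_{i\leq\sigma-d-1}h_A(i)$. By the definition of $\mathfrak a$, the vectors $(\lambda(g\theta_i))_i$ with $\deg g\leq\sigma-d-1$ form a subspace of $\C^\tau$ of dimension $w$. Let $\mathfrak b=(\phi_1,\dots,\phi_\tau)$ and let $\mathfrak m$ be the maximal ideal of $\cO_{E,0}$. By Proposition~\ref{prpRel} this subspace lies in the kernel of the surjection $\C^\tau\to\mathfrak b/\mathfrak m\mathfrak b$ given by the $\phi_i$. By Nakayama's lemma $\mathfrak b$ is generated by $\tau-w$ elements. So every component of $\Sigma_X$ has codimension at most $\tau-w$.
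\end{proof}

To estimate $h_A$ we use two results on a graded algebra $A=\C[x_1,\dots,x_n]/I$.

\begin{theorem}[Macaulay, Gotzmann; see {\cite[Theorem 2.2]{KloSur}}]\label{thmMG}
If $h_A(i)\leq i$, then $h_A(i+1)\leq h_A(i)$. The inequality is strict if in addition $h_A(i)\neq0$ and $I_{i+1}$ is base point free.
\end{theorem}

\begin{theorem}[Eisenbud--Green--Harris conjecture, proved in \cite{OAI}]\label{thmEGH}
If $I$ contains a regular sequence of forms of degrees $2\leq a_1\leq\dots\leq a_n$, then $I$ has the Hilbert function of a monomial ideal containing $x_1^{a_1},\dots,x_n^{a_n}$.
\end{theorem}

\begin{lemma}\label{lemHilb}
Let $\sigma$ be any positive integer. If $I_{d-1}$ is base point free and $A_\sigma\neq0$, then $\sum_{i\leq\sigma-d-1}h_A(i)\geq D(M_\sigma)$.
\end{lemma}
\begin{proof}
If $\sigma\leq d$, then $D(M_\sigma)=0$. Suppose that $d<\sigma\leq2d-4$. Then $M_\sigma=y_1^{d-2}y_2^{\sigma-d+2}$ and both exponents exceed $\sigma-d-1$, so
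\begin{equation}\label{eqBinom}
D(M_\sigma)=\binom{\sigma-d+1}{2}.
\end{equation}
It suffices to show that $h_A(i)\geq i+1$ for $0\leq i\leq\sigma-d-1$. If $h_A(i)\leq i$, then Theorem~\ref{thmMG} gives first $h_A(d-1)\leq i$ and then $h_A(d-1+i)=0$. This contradicts $A_\sigma\neq0$.

Suppose that $\sigma>2d-4$. Any $n$ general elements of $I_{d-1}$ form a regular sequence. By Theorem~\ref{thmEGH} we may assume that $I$ is a monomial ideal containing all $x_i^{d-1}$. Choose a monomial $M\notin I$ of degree $\sigma$. No divisor of $M$ lies in $I$, so the sum is at least $D(M)$.

All exponents of $M$ are at most $d-2$. The divisors of $M$ are counted, degree by degree, by the product of the polynomials $[e]=1+t+\dots+t^e$, where $e$ runs over these exponents. If two exponents satisfy $0<e'\leq e<d-2$, then
\[ [e][e']-[e+1][e'-1]=t^{e'}+\dots+t^{e}.\]
So replacing them by $e'-1$ and $e+1$ does not increase $D(M)$. After finitely many such steps we reach $M_\sigma$, up to the names of the variables.
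\end{proof}

The next enumeration is the one made in \cite[Section 3]{Klo}. If $n$ is odd, then $\alpha=\frac{n+1}{2}$ for $k=1$ and $\alpha=\frac{n+1}2-\frac1k$ for $k\geq2$. If $n$ is even, then $\alpha=\frac n2$ for $k=1$, $\alpha=\frac{n+1}{2}$ for $k=2$, and $\alpha=\frac n2+\frac{\psi(k)}{k}$ for $k\geq3$. Here $\psi(k)$ equals $\frac{k-1}{2}$ for odd $k$, $\frac k2-1$ for $k\equiv0\bmod4$, and $\frac k2-2$ for $k\equiv2\bmod 4$.

\begin{lemma}\label{lemList}
Let $d\geq 3$ and $k\mid d$. If $n=2$, assume that $k$ has at least two distinct prime factors. Then $\sigma\leq d$ if and only if $(n,d,k)\in\cE$.
\end{lemma}
\begin{proof}
For $n=2$ the inequality reads $\frac dk\psi(k)\leq2$. We have $\psi(6)=1$ and $\psi(k)\geq3$ for $k\geq10$. This leaves $k=6$ and $d\in\{6,12\}$.

Let $n=2l+1$. For $k=1$ the inequality reads $l(d-2)\leq1$, which gives $(3,3,1)$. For $k\geq2$ it reads $l(d-2)\leq1+\frac dk$, which gives $(3,3,3)$, $(3,4,2)$, $(3,4,4)$, $(3,6,2)$ and $(5,3,3)$.

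Let $n=2l\geq4$. Then $\sigma\geq l(d-2)$, with equality exactly when $k=1$. The inequality $l(d-2)\leq d$ holds only for $(n,d)=(4,3),(4,4),(6,3)$. In the last two cases it is an equality, so $k=1$. In the first case both $k=1$ and $k=3$ give $\sigma\leq 3$.
\end{proof}

We can now prove the lower bounds of Theorems~\ref{thmA} and~\ref{thmB}.

\begin{theorem}\label{thmMain}
Let $n\geq2$, and let $X\subset\Ps^n$ be a hypersurface of degree $d\geq3$ with isolated singularities and $\Delta_X(\zeta_k)=0$.
\begin{enumerate}
\item If $X$ is irreducible and $(n,d,k)\notin\cE$, then $\exc(X)>0$.
\item In all cases $\exc(X)\geq\epsilon(n,d,k)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The Alexander polynomial of an irreducible plane curve vanishes neither at $1$ nor at a root of unity of prime power order \cite{ZarIrr}. So Assumption~\ref{ass} holds, and $\sigma>d$ by Lemma~\ref{lemList}. Proposition~\ref{prpAlg} gives $\exc(X)\geq h_A(0)=1$.

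(2) If $(n,k)=(2,1)$, then $\epsilon(n,d,k)=0$. Otherwise combine Proposition~\ref{prpAlg} with Lemma~\ref{lemHilb}.
\end{proof}

\section{Examples}\label{secExa}
The extremal hypersurfaces all come from the construction in \cite[Example 4.1]{Klo}. We verify the properties that we need.

\begin{example}\label{exaConstr}
Let $Q\in\C[w_1,\dots,w_n]$ be weighted homogeneous of degree $d$ for integer weights $0<e_i<d$, with an isolated singularity at the origin. Let $g_i\in R$ be a general form of degree $e_i$, and put $g=(g_1,\dots,g_n)$, $f=Q(g)$ and $X=V(f)$.

For $x\neq0$ the evaluation $g\mapsto g(x)$ is a linear surjection. So the pairs $(x,g)$ with $Q(g(x))=0$ and $g(x)\neq0$ form a smooth variety, and by generic smoothness $X$ is smooth outside $V(g_1,\dots,g_n)$. At each point of this finite set the $g_i$ are local coordinates. Hence all singularities of $X$ are isomorphic to $Q=0$, and $\Spec\cT$ is the complete intersection of the forms $\frac{\partial Q}{\partial w_i}(g)$, of degrees $d-e_i$.

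The Hilbert function of this complete intersection in degree $d$ is the number of divisors of degree at most $d$ of the monomial $\prod y_i^{d-e_i-1}$, and its length is the number of all divisors. Passing to complementary divisors we get
\begin{equation}\label{eqDef}
\delta(X)=D\Bigl(\prod_{i=1}^n y_i^{d-e_i-1}\Bigr).
\end{equation}

The map $g:\C^{n+1}\to\C^n$ is a submersion at the nonzero points of $g^{-1}(0)$, so it has a section over a small ball $B$ around $0$. For small $v\neq0$ the inclusion $\{Q=v\}\cap B\to\{Q=v\}$ is a homotopy equivalence, and it factors through $\{f=v\}$. Thus
\[ g^*:H^{n-1}(\{Q=v\})\to H^{n-1}(\{f=v\})\]
is injective. It commutes with the monodromy, which acts on $\{Q=v\}$ by $w_i\mapsto\zeta_d^{e_i}w_i$. The class of $\dd w_1\wedge\dots\wedge \dd w_n/\dd Q$ is a nonzero eigenvector, and therefore
\begin{equation}\label{eqRoot}
\Delta_X\bigl(\zeta_d^{e_1+\dots+e_n}\bigr)=0.
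\end{equation}
\end{example}

\begin{proof}[End of the proof of Theorem~\ref{thmB}]
Let $Q_l=u_1v_1+\dots+u_lv_l$, where $u_i$ has weight $1$ and $v_i$ has weight $d-1$. We apply Example~\ref{exaConstr} to the following polynomials. The weights of the other variables are determined by $\deg Q=d$, and they are integers since $k\mid d$.
\[
\begin{array}{l|l}
(n,k)&Q\\ \hline
n=2l\geq4,\ k=1& Q_l\\
n=2l+1,\ k\geq2& Q_l+w^k\\
n=2,\ k\geq3\mbox{ odd}& w_1^2w_2+w_2^k\\
n=2,\ k\equiv0\bmod4& w_1^2+w_2^k\\
n=2,\ k\equiv2\bmod4,\ k\geq6& w_1^2+w_2^{k/2}
\end{array}
\]
In each case $n-\frac1d\sum e_i=\alpha$. So $\frac1d\sum e_i$ has denominator $k$, and $\Delta_X(\zeta_k)=0$ by (\ref{eqRoot}). Moreover, the monomial in (\ref{eqDef}) has degree $\sigma$.

In the first two rows this monomial is $M_\sigma$, so $\delta(X)=\epsilon(n,d,k)$. In the other rows $\sigma\leq2d-4$, and both exponents exceed $\sigma-d-1=d-e_1-e_2-3$. So $\delta(X)$ is zero if $\sigma\leq d$ and is $\binom{\sigma-d+1}{2}$ otherwise. By (\ref{eqBinom}) we again have $\delta(X)=\epsilon(n,d,k)$.

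Theorem~\ref{thmMain} and (\ref{eqDelta}) now give $\exc(X)=\delta(X)=\epsilon(n,d,k)$, so $\Sigma_X$ is smooth. In the last row all singularities are unibranch, so the curve is irreducible.
\end{proof}

The last row with $k=6$ gives Segre's curves. The case $(n,k)=(3,2)$ is the family of nodal surfaces whose deformation space was shown in \cite{KloSur} to be smooth and too large for $d\geq 8$.

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
For a triple in $\cE$ we have $\sigma\leq d$. Ten of the triples occur in the table, which provides an irreducible $X$ with $\delta(X)=0$. For $(3,3,1)$ take $Q=w_1^3+w_2^3+w_3^3$, and for $(4,3,3)$ take $Q=Q_1+w_1^3+w_2^3$. The sum of the weights is $3$ and $5$ respectively, so $\Delta_X(\zeta_k)=0$ by (\ref{eqRoot}). In both cases the monomial in (\ref{eqDef}) has degree $3$, so $\delta(X)=0$. Note that for $n\geq3$ a hypersurface with isolated singularities is always irreducible.
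\end{proof}

\begin{proof}[Proof of Corollary~\ref{corMin}]
Since $M_\sigma$ divides $M_{\sigma+1}$, the number $\epsilon(n,d,k)$ is a non-decreasing function of $\alpha$. Among the divisors $k$ of $d$, the smallest $\alpha$ occurs for $k=1$ if $n$ is even, and for $k=k_0$ if $n$ is odd. For irreducible plane curves $k$ has at least two distinct prime factors, so $\psi(k)/k\geq\frac16$ and the smallest $\alpha$ occurs for $k=6$. In these three cases the bound is attained by an irreducible hypersurface.

It remains to evaluate $\epsilon$. In (1) we have $\sigma=7m-2$, and we use (\ref{eqBinom}) if $m\geq3$. In (2) we count the divisors of $(y_1\cdots y_l)^{d-2}$ of degree larger than $d$. There are $(d-1)^l$ divisors in all, and $\binom{d+l}{l}-l(l+1)$ of them have degree at most $d$.
\end{proof}

\begin{remark}
For $n\leq4$ the smallest value $\sigma_0$ of $\sigma$ in this proof is at most $2d-4$. The algebra of Proposition~\ref{prpAlg} satisfies $A_{\sigma_0}\neq0$, so it is enough to apply Lemma~\ref{lemHilb} to $\sigma_0$. Thus Theorem~\ref{thmEGH} is not needed for these minima.
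\end{remark}

We turn to the equisingular deformation space, which is the preimage under $\phi$ of the product of the $\mu$-constant strata. For a simple singularity this stratum is a point. So if all singularities are simple, our lower bounds hold for the equisingular deformation space as well.

For a weighted homogeneous singularity \cite{Var}, and for a semi-weighted homogeneous plane curve singularity \cite[Section II.2]{GLSintro}, the $\mu$-constant stratum is smooth. If the weights are scaled so that the principal part has degree $1$, then its tangent space $\cT_p^{\geq1}\subset\cT_p$ is spanned by the monomials of weight at least $1$. For such singularities the equisingular deformation space is therefore smooth of the expected dimension as soon as
\begin{equation}\label{eqES}
R_d\to\bigoplus_{p\in S}\cT_p/\cT_p^{\geq1}
\end{equation}
is surjective. The two examples below satisfy all the hypotheses of \cite[Theorem 1.1]{Klo} for large $d$.

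\begin{example}
Let $n\geq3$ and let $X$ be the cone over a smooth hypersurface of degree $d$ in $\Ps^{n-1}$. Then $F_f$ is the product of $\C$ with the Milnor fiber of the vertex, so $\Delta_X$ has degree $(d-1)^n$. The target of (\ref{eqES}) is spanned by monomials of degree less than $d$. Hence (\ref{eqES}) is surjective.
\end{example}

\begin{example}
Let $n=2$, $d=6m$ and
\[ f=(x_0^{2m-1}x_2)^3+(x_1^{3m}-x_0^{3m})^2.\]
The curve $X$ is irreducible, since $(z_1^{3m}-1)^2$ is not a cube in $\C(z_1)$. The Milnor fiber $F_f$ maps equivariantly onto the curve $w_1^3+w_2^2=-1$. A dominant morphism of smooth irreducible varieties is injective on $H^1$, so $t^2-t+1$ divides $\Delta_X$.

The singular points of $X$ are $3m$ ordinary cusps on the line $x_2=0$ and the point $p=(0:0:1)$, at which we use the chart $x_2=1$. The singularity at $p$ is semi-weighted homogeneous with principal part $x_0^{d-3}+x_1^d$. Every monomial in $x_0,x_1$ of weight less than $1$ has degree less than $d$, so $R_d$ maps onto $\cT_p/\cT_p^{\geq1}$.

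The monomials $x_0^{d-i-e}x_1^ix_2^e$ with $0\leq i<3m$ and $e\in\{0,1\}$ form a basis of $\C[z_1,z_2]/(z_1^{3m}-1,z_2^2)$, which is the sum of the Tjurina algebras of the cusps. Their weight at $p$ is at least
\[ \frac{d-i-1}{d-3}+\frac id=1+\frac{2d-3i}{d(d-3)}>1,\]
so they vanish in $\cT_p/\cT_p^{\geq1}$. Hence (\ref{eqES}) is surjective. The equisingular deformation space of $X$ is thus smooth of the expected dimension for every $m$, whereas $\exc(X)\geq\binom{m-1}{2}$.
\end{example}

\end{document}
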